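# Secant Lines and Good Reductions of Shimura Varieties of Abelian Type

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** We give a short proof, uniform in the prime $p$, that Shimura varieties of abelian type with hyperspecial level at $p$ have integral canonical models. Smoothness is obtained by bounding the directions of the secant lines of a formal branch. We also prove the functoriality and projectivity properties of these models, and deduce Milne's motivic conjecture for them.

## 1. Introduction

Fix a prime $p$; the case $p=2$ will need no separate treatment. We reprove Main Theorems A and B of Vasiu's paper [Va4]. After fixing terminology we state the results, compare with earlier proofs, and describe the method.

**1.1. Shimura triples.** A *Shimura triple* $(G,X,H)$ is a Shimura pair in the sense of [De2] together with a hyperspecial subgroup $H\subset G(\mathbb Q_p)$. A map of triples is a map of pairs that respects these subgroups. A pair is of *Hodge type* if it embeds in a Siegel pair $(\mathrm{GSp}(V,\psi),\mathcal S)$. It is of *abelian type* if, for some $(G',X')$ of Hodge type, an isogeny $G'^{\rm der}\to G^{\rm der}$ induces an isomorphism of adjoint pairs.

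Let $E$ be the reflex field and $E_{(p)}$ the normalization of $\mathbb Z_{(p)}$ in $E$. Put $\mathrm{Sh}_H=\mathrm{Sh}(G,X)/H$. For a compact open $U\subset G(\mathbb A_f^p)$ put $S_U=\mathrm{Sh}_H/U$.

**1.2. Integral canonical models.** Let $Z$ be a regular flat $\mathbb Z_{(p)}$-scheme. An open subscheme is *big* if it contains $Z_{\mathbb Q}$ and all points of codimension one. We call $Z$ *healthy* if abelian schemes over big open subschemes extend to $Z$. Discrete valuation rings are healthy, and so are regular formally smooth $\mathbb Z_{(p)}$-schemes [VZ, Cor. 5].

An *integral canonical model* of $(G,X,H)$ is a faithfully flat $E_{(p)}$-model $\mathcal N=\varprojlim\mathcal N_U$ of $\mathrm{Sh}_H$, with its continuous $G(\mathbb A_f^p)$-action, such that:

**(i)** for small $U$, the $\mathcal N_U=\mathcal N/U$ are smooth of finite type, with finite étale transition maps;

**(ii)** for healthy $Z$, every morphism $Z_{\mathbb Q}\to\mathrm{Sh}_H$ extends uniquely to $Z\to\mathcal N$.

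It is called *(quasi-)projective* if these $\mathcal N_U$ are.

A *Hodge embedding* is an embedding $(G,X)\hookrightarrow(\mathrm{GSp}(V,\psi),\mathcal S)$ together with a self-dual lattice $L\subset V$ such that the closure of $G$ in $\mathrm{GL}(L\otimes\mathbb Z_p)$ is reductive. We take for $H$ the $\mathbb Z_p$-points of this closure. Let $\mathcal A$ be Mumford's moduli scheme over $\mathbb Z_{(p)}$ of some level $N\ge3$ prime to $p$. For $U$ inside the principal congruence subgroup of level $N$, let $\mathcal N_U$ be the normalization of $\mathcal A$ in $S_U$.

**1.3. Basic Theorem.** *For a Hodge embedding with $G^{\rm ad}$ simple over $\mathbb Q$, the scheme $\mathcal N_U$ is smooth over $\mathbb Z_{(p)}$.*

**1.4. Main Theorem A.** *Let $(G,X,H)$ be a Shimura triple of abelian type.*

**(a)** *It has a quasi-projective integral canonical model $\mathcal N$.*

**(b)** *Let $(G,X,H)\to(G_2,X_2,H_2)$ induce an isogeny of derived groups. Then the unique extension $\mathcal N\to\mathcal N_2$ of the map of generic fibres is finite étale at all small finite levels. Hence it is a pro-étale cover of its image, and this image is open and closed at each such level.*

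**(c)** *Let $(G,X,H)\to(G_2,X_2,H_2)$ be an injective map of triples of abelian type. Then $\mathcal N$ is the normalization of the closure of $\mathrm{Sh}_H$ in $\mathcal N_{2,E_{(p)}}$.*

**(d)** *If $G^{\rm ad}$ has $\mathbb Q$-rank $0$, then $\mathcal N$ is projective.*

The openness asserted in [Va4, Thm. 1.6 (b)] must be read at finite level, as here. In the limit it fails already on generic fibres for $G\to G\times\mathbb G_m$, $g\mapsto(g,1)$.

**1.5. Main Theorem B.** *Consider any Hodge embedding.*

**(a)** *The normalization $\mathcal N$ of the closure of $\mathrm{Sh}_H$ in the prime-to-$p$ tower of Mumford schemes over $E_{(p)}$ is the integral canonical model, and it is quasi-projective.*

**(b)** *Let $(v_\alpha)$ be tensors on $V^\vee$ with stabilizer $G$. Let $k_1$ be an algebraically closed field of characteristic $p$, let $x\in\mathcal N(W(k_1))$, and let $t_\alpha$ be the de Rham components of the corresponding Hodge cycles on the generic fibre of $A_x$. Then*
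$$(H^1_{\rm dR}(A_x/W(k_1)),(t_\alpha))\simeq(L^\vee\otimes W(k_1),(v_\alpha)).$$

**1.6. Previous results and borrowed ideas.**

**(i)** Vasiu treated $p\geq5$ in [Va1], and all $p$ in [Va3, Va4] through a division into six cases.

**(ii)** The standard proof of existence is due to Kisin [Ki2], completed for $p=2$ by Kim and Madapusi [KM]. It uses Breuil–Kisin modules of crystalline representations, a classification of $p$-divisible groups, Faltings' deformation spaces with tensors, and the Blasius–Wintenberger theorem. The count of adapted deformations modulo powers of a uniformizer in [KM] is the closest precedent for Subsection 3.5.

**(iii)** Madapusi and Youcis [MY] streamline Kisin's argument by using the smooth algebraic stacks of apertures of Gardner and Madapusi.

**(iv)** Theorem 1.4 (d) is a form of Morita's conjecture. It was proved by combining [Pa], [Va2] and [Lee], and again in [Ma] by toroidal compactifications.

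**(v)** Several steps below adapt known ideas.

- Lemma 2.6 is a form of [Ki1, Prop. 2.1.12], proved here in the manner of [Fo].
- Extending torsors through the affineness of $\mathrm{GL}_n/G$ goes back to [CS], and the period map of 3.2 to [Fa].
- The integrality test in 3.3 is a variant of [dJ, Prop. 7.3.6]. Subsection 3.5 uses Dwork's trick, and the study of singularities by secants goes back to Whitney.
- Proposition 4.2 is Kisin's freeness argument [Ki2, §3.4], with Weil restriction in place of twisting as in [MY].
- Extension properties at finite level like that of 4.1 appear in [BST] and [Ga]. Their descent follows [Moo, §3].

**1.7. On the strategy.** Consider a formal branch of the closure of $S_U$ in a Mumford scheme. Two distinct points of the branch span a line, which reduces to a tangent direction in characteristic $p$. The line carries a Frobenius matrix $F(u,z)$, and the two points are $z=0$ and $z=u^r$. Comparing one coefficient shows that the direction lies in a fixed space of dimension at most $\dim X$. A generic projection of the branch to a ball is then finite and injective, hence an isomorphism.

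So we construct no deformation space or stack with $G$-structure. The proof of Theorem A uses none of the tools listed in 1.6 (ii) and (iii), and no absolute Hodge cycles. Its substantial $p$-adic input is the existence of the prismatic Dieudonné functor with the properties stated in 2.7; we do not use that this functor is an equivalence. Projectivity comes from a compactness argument with Hecke translates.

## 2. Preliminaries

Subsections 2.1 to 2.3 concern groups and generic fibres. Subsections 2.4 to 2.6 are commutative algebra. Subsection 2.7 states the Dieudonné theory that we use.

**2.1. Notation and standard facts.** Let $k=\overline{\mathbb F}_p$, $W=W(k)$ and $K_0=W[1/p]$. Let $C$ be the completion of an algebraic closure $\overline K$ of $K_0$. Fix a prime $\ell\ne p$ and a component $X^+$ of $X$, with stabilizer $G(\mathbb Q)_+$. Let $\Gamma_U$ be the image of $G(\mathbb Q)_+\cap HU$ in $G^{\rm ad}(\mathbb Q)$. Then $\Gamma_U\backslash X^+$ is the *neutral component* of $S_U(\mathbb C)$.

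**(S1)** The group $G(\mathbb A_f^p)$ permutes the geometric components of $\mathrm{Sh}_H$ transitively. The field $E$ is unramified at $p$, and the components of $S_U$ are defined over a number field unramified at $p$ ([Mi, Cor. 4.7], [Ki2, 2.2.4, 2.2.5]).

**(S2)** The group $G_{\mathbb Q_p}$ is unramified if and only if its adjoint group and connected centre are. In that case $H\mapsto H^{\rm ad}$ is a bijection on hyperspecial subgroups, and $H$ is the largest compact subgroup of the preimage of $H^{\rm ad}$. A map of triples that identifies the adjoint groups identifies the groups $H^{\rm ad}$ [Ti].

**(S3)** An injective map of triples induces finite maps $S_U\to S_{2,U_2}\otimes E$. For given $U$ this is a closed embedding once $U_2\supset U$ is small enough ([De1, 1.15], [Ki2, 2.1.2]).

For a Hodge embedding, (S3) shows that $\mathcal N_U$ is the normalization of the closure of $S_U$ in a finite étale cover of $\mathcal A$. For $U_1\subset U$ it also shows that $\mathcal N_{U_1}$ is open and closed in the pull-back to $\mathcal N_U$ of such a cover. So the transition maps are finite étale.

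**2.2. Lemma.** **(a)** *Let $L\subset V$ be a lattice on which $\psi$ is integral. Then $V^8$ has a self-dual lattice whose $p$-adic completion is stable under the similitude group scheme of $L\otimes\mathbb Z_p$.*

**(b)** *Let $(G,X,H)$ be of abelian type. There are triples $(G_i,X_i,H_i)$ as in Theorem 1.3 and an isogeny $\prod G_i^{\rm der}\to G^{\rm der}$ which identifies $\prod X_i^+$ with $X^+$ and $\prod H_i^{\rm ad}$ with $H^{\rm ad}$.*

*Proof.* (a) This is Zarhin's trick. Let $L^*$ be the dual lattice and choose $r\geq 1$ with $rL^*\subset L$. By the four squares theorem there is $\alpha\in M_4(\mathbb Z)$ with $\alpha^t\alpha=r-1$. The form is integral on
$$\{(a,b)\in L^{*4}\oplus L^{*4}: b-\alpha a\in L^4\}.$$
This lattice contains $L^8$ with index $[L^*:L]^4$, so it is self-dual.

(b) We follow [Ki2, 3.4.13] and [KM]. A simple factor of $G^{\rm ad}$ is a Weil restriction from a totally real field unramified at $p$. Choose a CM quadratic extension of that field, also unramified at $p$. Deligne [De2, 2.3.7–2.3.10] constructs a pair $(G_i,X_i)$ of Hodge type with this factor as adjoint pair. Its reflex field lies in the compositum of $E$ and the Galois closure of the CM field, and $\prod G_i^{\rm der}$ covers $G^{\rm der}$.

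Shrink $G_i$ to the smallest $\mathbb Q$-subgroup containing $G_i^{\rm der}$ through which $X_i$ factors. Then $G_i/G_i^{\rm der}$ is generated by the Galois conjugates of the Hodge cocharacter $\mu$, so $G_i$ is unramified at $p$. Conjugation by $G^{\rm ad}(\mathbb Q)$ matches the components, and (S2) gives $H_i$.

Choose a lattice stable under the reductive $\mathbb Z_p$-model of $G_i$, and make it self-dual by (a). By [PY, Cor. 1.3], the model acts through a closed embedding provided $G_{i,\overline{\mathbb Q}}$ has no normal subgroup $\mathrm{SO}_{2r+1}$, $r\geq1$. Such a subgroup would be a direct factor, and after Galois conjugation $\mu$ would project nontrivially to it. Its nontrivial irreducible representations have $0$ and all short roots among their weights. Thus $\mu$ would have at least three weights on the symplectic space, whereas it has two. $\square$

**2.3. Lemma.** *The trace form of a faithful rational representation of a semisimple Lie algebra over $\mathbb Q$ is a linear combination, with positive rational coefficients, of the Killing forms of its $\mathbb Q$-simple ideals.*

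*Proof.* Over $\overline{\mathbb Q}$ the simple ideals are orthogonal. On each one the trace form is a multiple of the Killing form, and evaluation on a coroot shows that the ratio is positive and rational. Hence Galois conjugate ideals have the same ratio. $\square$

**2.4. Lemma.** *Let $k_1$ be perfect, and let $Q$ be a complete noetherian local flat $W(k_1)$-algebra with residue field $k_1$. Let $a\in Q$ be a non-zero-divisor. Then $Q$ has a point, with values in the integers of a finite extension of $W(k_1)[1/p]$, at which $a\neq0$.*

*Proof.* Complete $pa$ to a system of parameters, and divide by a prime of dimension one containing the other parameters. In the resulting domain $pa\ne0$, so it is finite and flat over $W(k_1)$. $\square$

Let $R=W[[t_1,\dots,t_m]]$. Let $K/K_0$ be finite with uniformizer $\pi$, and let $x\ne y$ be $O_K$-points of $R$. Write
$$t(y)-t(x)=\pi^rv,\qquad r\ge1,\quad v\in O_K^m,\quad \bar v\ne0\text{ in }k^m.\tag{1}$$
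We call $\bar v$ a *secant direction*.

**2.5. Lemma (secant criterion).** *Let $S$ be a quotient domain of $R$, flat over $W$ and of dimension $d+1$. Suppose that all secant directions of pairs of points of $S$, over all $K$, lie in one subspace $T\subset k^m$ of dimension at most $d$. Then $S$ is a power series ring over $W$.*

*Proof.* Choose $W$-linear forms $l_1,\dots,l_d$ in the $t_j$ with generic reductions. They form a system of parameters of $S/p$ and have no common zero in $T\setminus\{0\}$. So $S_0=W[[l_1,\dots,l_d]]\to S$ is finite, and it is injective for reasons of dimension.

After inverting a nonzero element of $S_0$, this map is finite étale of some degree $q$. By Lemma 2.4, some fibre consists of $q$ distinct points over some $O_K$. The secant direction of two of them would be killed by every $l_i$. Hence $q=1$, and $S=S_0$ because $S_0$ is normal. $\square$

Let $\varepsilon(u)$ be the Eisenstein polynomial of $\pi$, of degree $e$. Put $\mathfrak S=W[[u]]$ with $\varphi(u)=u^p$, and let $\mathcal O$ be the $p$-adic completion of $\mathfrak S[1/u]$.

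**2.6. Lemma.** *If $F\in\mathrm{GL}_q(\mathfrak S[1/\varepsilon])$ and $a\in\mathcal O^q$ satisfy $F\varphi(a)=a$, then $a\in\mathfrak S^q$.*

*Proof.* We may assume $a\neq0$. Let $J\subset\mathcal O$ be the $\mathfrak S$-span of its entries. Then $\varphi(J)$ generates $J[1/\varepsilon]$, and $\varepsilon^h\varphi(J)\subset J$ for some $h$.

Each module $p^{-j}J\cap\mathcal O$ is finitely generated and stable under $\varepsilon^h\varphi$. If its image in $k((u))$ is $u^bk[[u]]$, then $eh+pb\ge b$, which bounds $b$ from below. So the image of $J'=J[1/p]\cap\mathcal O$ is a nonzero fractional ideal. Let $f\in J'$ lift a generator; it is a unit of $\mathcal O$. We have $J'=\mathfrak Sf+pJ'$. As $\mathfrak S$ is $p$-adically closed in $\mathcal O$, this gives $J'=\mathfrak Sf$. It suffices to prove $f\in\mathfrak S^\times$.

The element $c=\varphi(f)/f$ is a unit of both $\mathfrak S[1/p\varepsilon]$ and $\mathcal O$. So it lies in $\varepsilon^{\mathbb Z}\mathfrak S^\times$. Replacing $f$ by $f^{-1}$ if necessary, assume $c\in\mathfrak S$.

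If $f\notin\mathfrak S$, write $f=f_0+p^jf_1$, where $f_0\in\mathfrak S$ and $\bar f_1\in k((u))$ has a pole. Then $\bar f_1^{\,p}-\bar c\bar f_1\in k[[u]]$, which is impossible. So $f\in\mathfrak S$. Since $c(0)\ne0$, the lowest terms in $\varphi(f)=cf$ show that $f(0)\neq0$, and then that $c(0)$ is a unit. Thus $c^{-1}\in\mathfrak S$, and the same argument gives $f^{-1}\in\mathfrak S$. $\square$

**2.7. Dieudonné modules.** Let $D$ be a $p$-divisible group over a quasi-syntomic ring $Q$, for example over $R$ or over a perfectoid ring. Let $(B,I)$ be a bounded prism with a map $Q\to B/I$. Anschütz and Le Bras [AL, §§4.2, 4.6] construct a projective $B$-module $M_D(B)$, of rank the height of $D$, with a map $\Phi:\varphi^*M_D(B)\to M_D(B)$ whose cokernel is killed by $I$. The construction is contravariant and additive in $D$, and commutes with base change in $Q$ and $B$. For an abelian scheme it is the first prismatic cohomology group of [BS].

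We regard $A_{\rm inf}=W(O_C^\flat)$ as a prism with $I=\ker\theta$. We use three properties.

**(D1)** $M_{\mathbb Q_p/\mathbb Z_p}(B)=(B,\varphi)$. A generator of $\mathrm{Hom}_{O_C}(\mathbb Q_p/\mathbb Z_p,\mu_{p^\infty})$ induces a map of rank one $A_{\rm inf}$-modules which is nonzero modulo $p$ [AL, §4.7].

**(D2)** The image of $\Phi$ modulo $I$ is $\mathrm{Lie}(D^\vee)\otimes B/I$, functorially in $D$ [AL, §§4.5, 4.6].

**(D3)** For the prism $(R,(p))$ with $\varphi(t_j)=t_j^p$, the module $\varphi^*M_D(R)$ is the value on $R$ of the crystalline Dieudonné crystal. The value on $A_{\rm cris}$ is $M_D(A_{\rm inf})\otimes_\varphi A_{\rm cris}$. Both identifications are functorial and respect Frobenius ([AL, §4.3], [BS, Thm. 1.8]).

## 3. The proof of the Basic Theorem

Subsections 3.1 to 3.3 attach a tensor to each point of a branch. Subsections 3.4 to 3.6 verify the hypothesis of Lemma 2.5. The simplicity of $G^{\rm ad}$ is used only in 3.6.

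**3.1. The setting.** Let $d=\dim X$. Embed $S_U$ in a finite étale cover of $\mathcal A$ as in 2.1, and take a $k$-point of its closure. The completed strict local ring of the cover at this point is $R=W[[t_1,\dots,t_m]]$. Let $S$ be the quotient domain of $R$ given by one branch of the closure. It is flat over $W$ and has dimension $d+1$. By excellence, it suffices to show that every such $S$ is a power series ring over $W$.

Let $D$ be the $p$-divisible group of the universal abelian scheme over $R$, and write $M=M_D$. All prisms below are local and map compatibly to $(W,(p))$. We fix a basis of $M(W)$ and use only bases that lift it. In such a basis, Frobenius is $a\mapsto F\varphi(a)$ for a matrix $F$. Over $W$ we call this matrix $F_0$.

Choose a basis of $L^\vee\otimes\mathbb Z_p$, and view $G$ as a reductive subgroup scheme of $\mathrm{GL}_{n,\mathbb Z_p}$, with Lie algebra $\mathfrak g$. The quotient $\Omega=\mathrm{GL}_n/G$ is affine of finite type [Al, Thm. 9.4.1 and §9.7]. Take a finite $\mathrm{GL}_n$-stable submodule of its coordinate ring that generates the ring, and let $\Lambda$ be the dual representation. Then $\Omega$ is a *closed* subscheme of the affine space $\Lambda$. It is the orbit of a vector $s\in\Lambda$ with stabilizer $G$, and the orbit map $\mathrm{GL}_n\to\Omega$ is smooth and surjective.

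**3.2. The tensor at a point.** Let $S^+$ be the integral closure of $S$ in an algebraic closure of its fraction field; fix $O_{\overline K}\subset S^+$. This ring is local with residue field $k$, and its $p$-adic completion is perfectoid. Let $S^\flat$ be the tilt and $\varpi=p^\flat$, so that $S^\flat/\varpi=S^+/p$. Put $B=W(S^\flat)$.

The scheme $\operatorname{Spec}S^+[1/p]$ is simply connected, so its map to $S_U$ lifts to the $H$-torsor $\mathrm{Sh}(G,X)/U$. This identifies $L\otimes\mathbb Z_p$ with $\mathrm{Hom}_{S^+}(\mathbb Q_p/\mathbb Z_p,D)$. Functoriality gives a map $M(B)\to L^\vee\otimes B$. Its matrix $P$ satisfies
$$PF=\varphi(P).$$
By Cartier duality there is a map $D\to\mu_{p^\infty}^n$ whose composite with $(\mathbb Q_p/\mathbb Z_p)^n\to D$ is a generator of $\mathbb Z_p(1)$ times the identity. So (D1) shows that $P$ is invertible over $W(S^\flat[1/\varpi])$. Put
$$\tilde s=P^{-1}s\in\Lambda\otimes W(S^\flat[1/\varpi]).$$

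Let $x$ be an $O_K$-point of $S$, extended in any way to $S^+\to O_{\overline K}$. It makes $(\mathfrak S,(\varepsilon))$ a prism over $R$, with module $M_x$ and Frobenius matrix $F_x$. This prism maps to $A_{\rm inf}$ by $u\mapsto[\pi^\flat]$. Let $P_x$ be the specialization of $P$, written in a basis of $M_x$, and put
$$s_x=P_x^{-1}s\in\Lambda\otimes W(C^\flat).$$
Then
$$F_x\varphi(s_x)=s_x.\tag{2}$$

The group $\mathrm{Gal}(\overline K/K(\pi^{1/p^\infty}))$ fixes $\mathfrak S$ and acts on the Tate module through $H$. So it multiplies $P_x$ on the left by elements of $H$, and it fixes $s_x$. Fontaine's equivalence [Fo, A.1.2] identifies the $\varphi$-invariants of an étale $\varphi$-module over $\mathcal O$ with the vectors over $W(C^\flat)$ fixed by $\varphi$ and by this group. Hence $s_x\in\Lambda\otimes\mathcal O$, and Lemma 2.6 gives $s_x\in\Lambda\otimes\mathfrak S$.

The vector $s_x$ satisfies the equations of $\Omega$, because it does so over $W(C^\flat)$. Therefore
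$$s_x\in\Omega(\mathfrak S).\tag{3}$$

**3.3. Lemma.** *The constant term $s_x(0)\in\Omega(W)$ does not depend on $x$.*

*Proof.* First we show that an element $c\in S^+[1/p]$ which is integral at all points lies in $S^+$. Choose $S'\subset S^+$ finite over $S$ with $c\in S'[1/p]$. If $c\notin S^+$, then $1/c$ is not a unit of $S'[1/c]$. So $S'[1/c]/(1/c)$ is a nonzero quotient of $S'$, and $1/c$ lies in a maximal ideal with residue field $k$. Lemma 2.4, applied to the completion there, gives a point with $|c|>1$.

The same test holds for $a\in S^\flat[1/\varpi]$. Indeed, after taking a $p$-power root we may assume $\varpi a\in S^\flat$. Lift its class in $S^+/p$ to $c\in S^+$. If $a$ is integral at all points, so is $c/p$. Then $c\in pS^+$, so $a\in S^\flat$.

Each specialization of $\tilde s$ is some $s_x$, up to a change of basis over $A_{\rm inf}$ that is trivial over $W$. By (3) the test applies to all Witt coordinates of $\tilde s$, so $\tilde s\in\Lambda\otimes B$. Every $s_x(0)$ is now the image of $\tilde s$ under the single map $B\to W$. $\square$

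As the orbit map is smooth and surjective, we may choose the basis of $M(W)$ so that $s_x(0)=s$ for all $x$. By (2), $F_0\in G(K_0)$.

**3.4. Tangent vectors.** Let $F(t)$ be the Frobenius matrix on the prism $(R,(p))$. Define a linear map
$$\kappa:k^m\to\mathfrak{gl}_n(k),\qquad \kappa(\bar v)=\partial_vF(0)\cdot pF_0^{-1}\bmod p,$$
where $v\in W^m$ lifts $\bar v$. The matrix $\kappa(\bar v)$ kills $\operatorname{im}\bar F_0$. Differentiating $F\cdot pF^{-1}=p$ shows that its image lies in $\operatorname{im}\bar F_0$. So $\kappa$ takes values in
$$\mathfrak u=\mathrm{Hom}(k^n/\operatorname{im}\bar F_0,\ \operatorname{im}\bar F_0).$$

We check that $\kappa$ is injective. By (D3), crystalline cohomology over $R$ has a basis with Frobenius matrix $\varphi(F)$. Frobenius is horizontal and $d\varphi$ vanishes at $t=0$, so the connection matrix vanishes at $t=0$. The Hodge filtration modulo $p$ is $\ker\bar F$, since both have the same pull-back under the faithfully flat map $\varphi$. Likewise its fibre at the origin is $\ker\bar F_0$.

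If $\kappa(\bar v)=0$, then $\partial_vF(0)\in M_n(W)F_0$. For any section $a$ of the Hodge filtration, differentiating $\bar Fa=0$ then gives $\bar F_0\,\partial_va(0)=0$. So the Kodaira–Spencer class of $\bar v$ vanishes. On a Mumford scheme this forces $\bar v=0$ [FC, III.9].

Put $T=\kappa^{-1}(\mathfrak g_k)$. We have shown that $\dim T\le\dim(\mathfrak g_k\cap\mathfrak u)$.

**3.5. Proposition.** *Every secant direction of $S$ lies in $T$.*

*Proof.* Let $x,y,r,v$ be as in (1). The line $t=t(x)+zv$ makes $(\mathfrak S[[z]],(\varepsilon))$, with $\varphi(z)=z^p$, a prism over $R$. Let $F(u,z)$ be its Frobenius matrix. Both $z\mapsto0$ and $z\mapsto u^r$ commute with $\varphi$, so we may take
$$F_x=F(u,0),\qquad F_y=F(u,u^r).$$
Put $\xi=\partial_zF(0,0)F_0^{-1}$. Over $K_0[[u]]$ we get
$$F_yF_x^{-1}\equiv1+u^r\xi\pmod{u^{r+1}}.$$

The matrix $F(0,z)$ is the pull-back of $F(t)$ along $t_j\mapsto[\bar v_j]z$, up to a change of basis that is trivial at $z=0$. Such a change alters $\xi$ by an integral matrix. Hence $p\xi$ reduces to $\kappa(\bar v)$.

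Let $\delta=s_y-s_x$. Equation (2) gives
$$\delta=F_y\varphi(\delta)+(F_yF_x^{-1}s_x-s_x).$$
By Lemma 3.3, $\delta(0)=0$. So if $\delta\neq0$, then $\varphi(\delta)$ vanishes to higher order in $u$ than $\delta$. It follows that
$$\delta\equiv u^r\,\xi\cdot s\pmod{u^{r+1}},$$
where the dot denotes the Lie algebra action.

In particular, the $\mathfrak S$-points $s_x$ and $s_y$ of $\Omega$ agree modulo $u^r$. By smoothness of the orbit map, $s_y=(1+u^r\eta)s_x$ for some $\eta\in M_n(\mathfrak S)$. Comparing coefficients of $u^r$ gives $(\xi-\eta(0))\cdot s=0$. Thus $p\xi-p\eta(0)$ lies in $\mathfrak g_{K_0}\cap M_n(W)=\mathfrak g_W$. Its reduction is $\kappa(\bar v)$. $\square$

**3.6. The dimension of $T$.** For a cocharacter $\nu$ of $G$, let $d(\nu)$ be the dimension of its weight $-1$ space in $\mathfrak g$.

The Cartan decomposition gives $F_0=a\nu_0(p)b$ with $a,b\in G(W)$. Since $F_0$ and $pF_0^{-1}$ are integral, $\nu_0$ has weights $0,1$ on $W^n$. The space $\mathfrak u$ is the $a$-conjugate of the weight $-1$ space of $\mathfrak{gl}_n(k)$. So $\dim(\mathfrak g_k\cap\mathfrak u)=d(\nu_0)$. This number is also the rank modulo $p$ of $p\,\mathrm{Ad}(F_0)$ on $\mathfrak g_W$.

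Take any point $x$. By (3) we may choose a basis of $M_x$ with $s_x=s$. Then $F_x$ and $P_x$ are points of $G$. Apply the Cartan decomposition to $F_x$ over the completed local ring of $\mathfrak S$ at $(\varepsilon)$. We obtain a cocharacter $\nu$ of $G_K$ with weights $0,1$. After conjugation, its weight $0$ space is the image of $F_x$ modulo $\varepsilon$.

The endomorphism $\varepsilon\,\mathrm{Ad}(F_x)$ of $\mathfrak g_{\mathfrak S}$ has rank $d(\nu)$ at the prime $(\varepsilon)$ and rank $d(\nu_0)$ at the closed point. Hence $\dim T\le d(\nu)$.

It remains to prove $d(\nu)=d$. Embed $\overline K$ in $\mathbb C$ over $E$. Let $\mu$ be the Hodge cocharacter of $H^1(A_x(\mathbb C),\mathbb Q)=V^\vee$, with weight $1$ on $H^{1,0}$ and weight $0$ on $H^{0,1}$. Then $d(\mu)=d$. The derivatives $e_\mu,e_\nu\in\mathfrak g_{\mathbb C}$ are idempotent matrices.

Let $c$ lie in the centre of the rational Lie algebra of $G$, scaled to preserve $L$. It is an endomorphism of $A_{x,\mathbb C}$. It commutes with the Galois action, so it is defined over $O_K$. Its matrix on $M_x$ is $P_x^{-1}cP_x=c$. Computing its trace on $H^1(A_x,\mathcal O_{A_x})$ by (D2) and by Hodge theory, we find
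$$\operatorname{tr}(c(1-e_\nu))=\operatorname{tr}(c(1-e_\mu)).$$

The trace form is nondegenerate on the centre, which is orthogonal to $\mathfrak g^{\rm der}$. So $e_\mu$ and $e_\nu$ have the same central component. In particular
$$\operatorname{tr}(e_\mu^2)=\operatorname{tr}(e_\mu)=\operatorname{tr}(e_\nu)=\operatorname{tr}(e_\nu^2).$$
Their derived components therefore have the same square for the trace form. As $G^{\rm ad}$ is $\mathbb Q$-simple, Lemma 2.3 gives the same for the Killing form. These last two squares are $2d(\mu)$ and $2d(\nu)$.

So $\dim T\le d$, and Lemma 2.5 proves Theorem 1.3. $\square$

## 4. The proof of Main Theorem A

Subsections 4.1 and 4.2 allow us to take quotients. Parts (a) and (b) are proved in 4.3, part (c) in 4.4, and part (d) in 4.5.

**4.1. Good models.** Let $Y$ be a $\mathbb Q$-scheme with a lisse $\mathbb Q_\ell$-sheaf $\mathbb V$. On $S_U$ we always use the sheaf defined by $\mathrm{Lie}(G^{\rm ad})\otimes\mathbb Q_\ell$. A sheaf on $Z_{\mathbb Q}$ has *finite inertia* if, at each codimension one point of $Z$ of characteristic $p$, inertia acts through a finite group.

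Call a smooth quasi-projective $\mathbb Z_{(p)}$-model $\mathcal Y$ of $Y$ *good* if it has the following property:

> For healthy $Z$, a morphism $f:Z_{\mathbb Q}\to Y$ extends to $Z\to\mathcal Y$ if and only if $f^*\mathbb V$ has finite inertia.

Good models are healthy. So a morphism between their generic fibres that respects the sheaves extends uniquely. Products and open and closed subschemes of good models are good. Since $\mathbb V$ is constant on $\mathrm{Sh}_H$, a limit of good models of the $S_U$ satisfies 1.2 (ii).

**4.1.1. Lemma.** **(a)** *The schemes $\mathcal N_U$ of Theorem 1.3 are good.*

**(b)** *Let $\mathcal Y'\to\mathcal Y$ be a finite étale surjection of smooth quasi-projective models, compatible with the sheaves. Then $\mathcal Y'$ is good if and only if $\mathcal Y$ is.*

*Proof.* The morphisms and étale covers to be extended are finitely presented and have at most one extension. So they can be extended over the local rings of $Z$ and then glued, even if $Z$ is not noetherian. We use that homomorphisms, polarizations and level structures of abelian schemes extend over normal bases [FC, Ch. I]. Also, a point of a separated model extends over a discrete valuation ring once it extends over one dominating it.

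(a) The sheaf $\mathbb V$ extends to $\mathcal N_U$, which gives one implication. Conversely, suppose $f^*\mathbb V$ has finite inertia. By semistable reduction, an open subgroup of each inertia group acts on the $\ell$-adic Tate module by unipotent elements of $G(\mathbb Q_\ell)$. After shrinking the subgroup these elements are central, hence trivial. By the Néron–Ogg–Shafarevich criterion, the map to $\mathcal A$ extends to a big open subscheme. It extends to $Z$ because $Z$ is healthy. It lifts to the finite $\mathcal A$-scheme $\mathcal N_U$ because $Z$ is normal.

(b) If $\mathcal Y$ is good, then so is $\mathcal Y'$, by normality of $Z$. Suppose $\mathcal Y'$ is good. Points lift to $\mathcal Y'$ after finite extensions, so $\mathcal Y$ has the required property for discrete valuation rings. This gives the "only if" part for every $Z$.

Now let $f^*\mathbb V$ have finite inertia. Then $f$ extends in codimension one. By purity of the branch locus, $f^*Y'$ extends to a finite étale cover $Z'\to Z$.

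The scheme $Z'$ is healthy. Indeed, every big open subscheme of $Z'$ contains the preimage $O'$ of a big open $O\subset Z$. An abelian scheme $A$ over $O'$ is a direct factor of the pull-back of $\mathrm{Res}_{O'/O}A$. The latter extends, and so does the projector.

We thus get $Z'\to\mathcal Y'\to\mathcal Y$. This map descends to $Z$, since it does so on generic fibres. $\square$

An element $\gamma\in G^{\rm ad}(\mathbb Q)^+\cap H^{\rm ad}$ acts on $(G,X,H)$ by conjugation. In the setting of Theorem 1.3 it therefore acts on $\mathcal N=\varprojlim\mathcal N_U$, and on $\mathcal N_U$ if it normalizes $U$.

**4.2. Proposition.** *In the setting of Theorem 1.3, let such a $\gamma$ normalize $U$. Assume that $\gamma$ and the image of $U$ lie in a compact subgroup of $G^{\rm ad}(\mathbb A_f^p)$ with torsion-free projection to $G^{\rm ad}(\mathbb Q_\ell)$. If $\gamma$ fixes a point of $\mathcal N_U(k)$, then $\gamma\in\Gamma_U$.*

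*Proof.* We first turn $\gamma$ into a Hecke operator. It has a lift in $G^{\rm der}(\mathbb R)$. All complex points of the centre of $G^{\rm der}$ are real, since $G^{\rm der}_{\mathbb R}$ is an inner form of a compact group. So all complex lifts of $\gamma$ are real, and there is a lift $\tilde\gamma\in G^{\rm der}(E_0)$ with $E_0$ totally real. It is integral at $p$, because $G^{\rm der}\to G^{\rm ad}$ is finite over $\mathbb Z_p$.

Put $V'=(V\otimes E_0)^8$, with the form induced by $\mathrm{Tr}_{E_0/\mathbb Q}\psi$. By Lemma 2.2 (a), it has a self-dual lattice that is stable at $p$ under $H$ and $\tilde\gamma$. Let $\iota$ be the resulting map from $\mathcal N$ to the prime-to-$p$ Mumford tower of $V'$. On complex points of that tower,
$$[\tilde\gamma h\tilde\gamma^{-1},\tilde\gamma g\tilde\gamma^{-1}]=[h,g\tilde\gamma^{-1}].$$
By flatness, $\iota(\gamma y)=\iota(y)\tilde\gamma^{-1}$ for all points $y$ of $\mathcal N$.

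Lift the fixed point to $y\in\mathcal N(k)$. Then $\gamma y=yc$ for some $c\in U$, so $b=c\tilde\gamma$ fixes $\iota(y)$. Thus $b$ is induced by a self-quasi-isogeny $\alpha$ of the abelian variety $A'$ of $\iota(y)$, which respects the polarization up to a scalar. The element $\tilde\gamma$ normalizes $U$ and generates a relatively compact group away from $p$. So $b$ preserves a lattice. Hence $\alpha$ is an automorphism of a polarized abelian variety isogenous to $A'$, and it has finite order.

The image $c_\ell\gamma$ of $b_\ell$ in the adjoint group is then torsion, hence trivial. So $b_\ell\in\mathrm{End}_G(V')\otimes\mathbb Q_\ell$. Lifting $y$ to characteristic zero and specializing gives an inclusion of $\mathbb Q$-vector spaces
$$\mathrm{End}_G(V')\subset\mathrm{End}(A')\otimes\mathbb Q,$$
compatible with level structures. As $\mathrm{End}(A')\otimes\mathbb Q_\ell$ acts faithfully on the Tate module, $\alpha\in\mathrm{End}_G(V')$.

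Therefore $c=\alpha\tilde\gamma^{-1}$ is rational. It lies in $G(\mathbb Q)_+$ and maps to $\gamma^{-1}$. Since $\alpha$ commutes with $c$, a positive power of $c$ equals a power of $\tilde\gamma^{-1}$. So $c$ is bounded at $p$, and $c\in H$ by (S2). Thus $\gamma\in\Gamma_U$. $\square$

**4.3. Proofs of 1.4 (a) and (b).** Take the $G_i$ of Lemma 2.2 (b). Call $U$ *small* if its image in each $G_i^{\rm ad}(\mathbb Q_\ell)$ is torsion-free. For small $U$, choose compact open subgroups $U_i\subset G_i(\mathbb A_f^p)$, normalized by $U$, and so small that:

- Theorem 1.3 applies to $U_i$;
- the image of $U_i$ in $G_i^{\rm ad}(\mathbb Q_\ell)$ lies in that of $U$;
- $U_i\cap G_i^{\rm der}(\mathbb A_f^p)$ maps into $U$, and $G_i(\mathbb Q)\cap H_iU_i\subset G_i^{\rm der}(\mathbb Q)$.

The last inclusion can be arranged because $G_i/G_i^{\rm der}$ is isogenous to a product of $\mathbb G_m$ and a torus compact over $\mathbb R$. Its arithmetic subgroups are therefore finite.

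Now $\Gamma'=\prod\Gamma_{U_i}$ is normal of finite index in the torsion-free group $\Gamma_U$. So
$$Y'=\Gamma'\backslash X^+\longrightarrow Y=\Gamma_U\backslash X^+$$
is an étale Galois cover with group $\Delta=\Gamma_U/\Gamma'$. By (S1), both varieties and the action of $\Delta$ are defined over a number field $E'$ unramified at $p$. We enlarge $E'$ freely among such fields.

The covering map is also defined over $E'$. To see this, let $G_\sharp$ be the identity component of $G\times_{G^{\rm ad}}\prod G_i$. By (S2) it belongs to a Shimura triple mapping to those of $G$ and the $G_i$. A neutral component $Y_\sharp$ of small level covers both $Y'$ and $Y$ over $E'$. The second map factors through the first over $\mathbb C$, hence over $E'$. The sheaves of $Y'$ and $Y$ agree on $Y_\sharp$, so they define the same condition of finite inertia.

By Theorem 1.3 and Lemma 4.1.1, $Y'$ has a good model $\mathcal Y'$. It is a product over $E'_{(p)}$ of components of the base changes of the $\mathcal N_{U_i}$. It has points above every prime of $E'_{(p)}$, since CM abelian varieties have potentially good reduction. The group $\Delta$ acts on $\mathcal Y'$, and the action is free by Proposition 4.2 applied to each factor. So $\mathcal Y'/\Delta$ is a good model of $Y$.

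By (S1), every component of $S_U$ is a Hecke translate of a neutral component of conjugate level. Thus $S_U\otimes_EE'$ has a good model, where we may take $E'/E$ Galois. The group $\mathrm{Gal}(E'/E)$ acts on this model. It acts freely because $E'/E$ is unramified above $p$. The quotient $\mathcal N_U$ is a good model of $S_U$, faithfully flat over $E_{(p)}$.

Hecke operators, transition maps and the maps in (b) extend by 4.1. For a map as in (b), we may use the same $G_i$ and $U_i$ on both sides. On neutral components the extension is then $\mathcal Y'/\Delta\to\mathcal Y'/\Delta_2$ with $\Delta\subset\Delta_2$, which is finite étale. Hecke translation treats the other components. This applies in particular to transition maps. So $\mathcal N=\varprojlim\mathcal N_U$ is an integral canonical model, and (a) and (b) hold. $\square$

**4.4. Proof of 1.4 (c).** The extension property gives $f:\mathcal N_U\to\mathcal N_{2,U_2}$. By normality and (S3), it suffices to prove that $f$ is finite.

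Its generic fibre is finite, and $\mathbb V$ is a subsheaf of $f^*\mathbb V_2$. Goodness therefore gives the valuative criterion for discrete valuation rings whose generic point maps to the dense open subscheme $S_U$. So $f$ is proper.

If $f$ is not finite, it contracts a complete curve over $k$. After a Hecke translation and a finite pull-back, we obtain a complete curve $\Sigma\subset\mathcal Y'_k$ contracted by $f_0:\mathcal Y'\to\mathcal N_{2,U_2}$. For $i\ge1$, let $f_i$ be the map from $\mathcal Y'$ to the Mumford scheme of $G_i$. For $j\geq 0$, let $\mathcal L_j$ be the pull-back by $f_j$ of the relative canonical bundle of its target.

Canonical bundles of Mumford schemes are ample [FC, V.2], and $(f_i)_{i\ge1}$ is finite. So the degrees on $\Sigma$ of the $\mathcal L_i$, $i\geq1$, are nonnegative and not all zero. The degree of $\mathcal L_0$ is zero.

On a hermitian symmetric domain, the Ricci tensor is $-\frac12$ times the Killing form. Hence $c_1(\mathcal L_j)$ is represented on $Y'(\mathbb C)$, up to a universal constant, by the invariant form obtained by pulling back the Killing form of the target. By Lemma 2.3 there are positive integers $b_j$ with
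$$b_0c_1(\mathcal L_0)=\sum_{i\ge1}b_ic_1(\mathcal L_i)\quad\text{in }H^2(Y'(\mathbb C),\mathbb Z).$$

Smooth base change along $\operatorname{Spec}\overline K\to\operatorname{Spec}O_{\overline K}$, which needs no properness, gives
$$H^2(\mathcal Y'_{O_{\overline K}},\mathbb Z/\ell^r)=H^2(Y'_{\overline K},\mathbb Z/\ell^r).$$
So the relation restricts to $\Sigma$ modulo every $\ell^r$, and it holds for the degrees. This is a contradiction. $\square$

**4.5. Proof of 1.4 (d).** By 4.3 we may work in the setting of Theorem 1.3, with $U=U_\ell U^\ell$. The variety $S_U$ is projective, as $G^{\rm ad}$ is anisotropic. Take the closure of $\mathcal N_U$ in a projective space. By Lemma 2.4, a closed boundary point would be the specialization of some $x\in S_U(K)$, where now $K$ is finite over $\mathbb Q_p$. So it suffices to show that every such $A_x$ has potentially good reduction.

Lift $x$ to a geometric point $\tilde x$ of the $U_\ell$-torsor $\mathrm{Sh}_H/U^\ell$, and let $\rho:\mathrm{Gal}(\overline K/K)\to U_\ell$ be the associated representation. After enlarging $K$, inertia acts by $\exp(t_\ell(\sigma)\mathsf N)$. Here $\mathsf N\in\mathrm{Lie}(G)\otimes\mathbb Q_\ell$ is nilpotent, and $\rho$ normalizes $\mathbb Q_\ell\mathsf N$.

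Suppose $\mathsf N\ne0$. The Jacobson–Morozov theorem gives a cocharacter $\lambda$ of $G_{\mathbb Q_\ell}$, with $\mathrm{Ad}\lambda(a)\mathsf N=a^2\mathsf N$, that splits the monodromy filtration of $\mathsf N$ on $V_{\mathbb Q_\ell}$. This filtration is stable under $\rho$. Put $g=\lambda(\ell)$. In a basis of eigenvectors of $\lambda$, conjugation by $g$ multiplies each nonzero entry of $\rho(\sigma)-1$ by a nonnegative power of $\ell$.

After one more finite extension of $K$, all the representations
$$\rho_j=g^j\rho g^{-j}\qquad(j\ge0)$$
therefore take values in $U_\ell$. So the image $x_j$ of $\tilde xg^{-j}$ in $S_U$ is $K$-rational, with representation $\rho_j$. On inertia, $\rho_j$ is nontrivial but tends uniformly to $1$.

The space $S_U(K)$ is compact, so a subsequence of the $x_j$ has a limit $x_\infty$. Each finite layer of the torsor has unramified fibre at $x_j$ for large $j$. Fibres of a finite étale cover are locally constant on $K$-points, by Krasner's lemma. So every layer is unramified at $x_\infty$, and $A_{x_\infty}$ has good reduction.

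But $\mathcal A(O_K)$ is open in $\mathcal A(K)$. Hence some $A_{x_j}$ has good reduction, although $\rho_j$ is ramified. This contradiction shows that $\mathsf N=0$, and completes the proof of Main Theorem A. $\square$

## 5. The proof of Main Theorem B

Part (a) is Theorem 1.4 (a) and (c), applied to the embedding in the Siegel triple.

Part (b) concerns de Rham components of Hodge cycles, and we use two standard facts about them. The $t_\alpha$ are algebraic sections over $S_U$ [Ki2, §2.2]. For an abelian variety over a number field with good reduction, the crystalline comparison isomorphism carries them to the étale components (Blasius–Wintenberger [Bl]).

First let $x\in\mathcal N_U(W)$ have generic point defined over a number field. Apply 3.2 with $K=K_0$, and choose a basis of $M_x$ with $s_x=s$. Then $P_x$ fixes every $v_\alpha$. By (D3), this basis gives a basis of $H^1_{\rm dR}(A_x/W)\otimes A_{\rm cris}$. In it, $\varphi(P_x)$ is the matrix of the map
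$$H^1_{\rm dR}(A_x/W)\otimes A_{\rm cris}\to L^\vee\otimes A_{\rm cris}$$
induced by the homomorphisms $\mathbb Q_p/\mathbb Z_p\to D$. Over $B_{\rm cris}$ this map is the comparison isomorphism [Fa, §6]. So $t_\alpha$ has coordinates $v_\alpha$ in our basis. Specializing the basis along the $W$-algebra map $A_{\rm cris}\to W$ proves (b) for $x$.

For the general case, divide the frame bundle of $H^1_{\rm dR}$ over $\mathcal N_U$ by the reductive $\mathbb Z_{(p)}$-model of $G$. The quotient is affine over $\mathcal N_U$, and the $t_\alpha$ define a section of it over $S_U$. Locally this section is given by functions with possible poles along $p=0$.

We have just shown that these functions are integral at every point $x$ as above. Since $\mathcal N_U$ is smooth, its special fibre is reduced and every $k$-point lifts to such an $x$. So there are no poles, and the section extends.

Thus the frames that carry the $v_\alpha$ to the $t_\alpha$ form a $G$-torsor over $\mathcal N_U$. This torsor is smooth, so it has a section over every $W(k_1)$-point. This proves Main Theorem B. $\square$
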